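# Fundamental solutions with support in a convex cone and solvability for partial differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constant coefficient operators with a fundamental solution supported in a convex cone were determined by Gårding for cones without lines and by Hörmander for half-spaces. In this article, we treat the intermediate cones, for which the problem was posed by Enqvist. For semi-algebraic cones in any dimension, we prove that such a fundamental solution exists if and only if a partial strength function of the symbol is increasing, up to a constant factor, along the dual cone.

For arbitrary closed convex cones, we characterize the existence of a fundamental solution of finite order, as well as surjectivity on the smooth functions supported in the cone. An example shows that these two properties can differ. Finally, we extend the results on fundamental solutions to square systems.

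## 1. Introduction

The support of a fundamental solution describes the region which a source is allowed to influence. It is therefore a basic problem to decide, for a constant coefficient operator $P(D)$ and a closed convex cone $\Gamma\subset\mathbb R^n$, whether $P(D)$ has a fundamental solution supported in $\Gamma$. If $\Gamma$ contains no line, the answer is Gårding's hyperbolicity condition [4]. If $\Gamma$ is a half-space, the zero-free condition of Petrowsky is sufficient but not necessary, and the complete answer is Hörmander's theorem on evolution operators [7] (see also [9, Section 12.8]).

The problem for general $\Gamma$ was formulated by Enqvist [2], whose paper is the closest earlier work. He obtained necessary conditions and sufficient conditions, and he later studied temperate fundamental solutions [3]. Systems were treated by Lancaster and Petersen [10] for cones without lines. To our knowledge, no characterization valid in all dimensions has been available for the cones between the two extreme cases. These include the wedges bounded by two hyperplanes. For such cones, fundamental solutions need not be unique and need not admit a Fourier transform.

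The main aim of this article is to give such a characterization. Write $\Gamma=\mathbb R^k\times G$, where $G\subset\mathbb R^l$ contains no line, let $\Theta$ be the open dual cone of $G$, and put
$$\tilde P(\xi,\tau)=\Big(\sum_{\alpha\in\mathbb N_0^k}|\partial_\xi^\alpha P(\xi,\tau)|^2\Big)^{1/2},\qquad \xi\in\mathbb R^k,\ \tau\in\mathbb C^l.$$
We prove in Theorem 14 that, for semi-algebraic $\Gamma$, a fundamental solution supported in $\Gamma$ exists if and only if there are $\theta_0\in\Theta$ and $K\ge1$ with
$$\tilde P(\xi,\sigma-i\theta)\le K\,\tilde P(\xi,\sigma-i(\theta+\theta'))\tag{M}$$
for all $\xi\in\mathbb R^k$, $\sigma\in\mathbb R^l$, $\theta\in\theta_0+\Theta$ and $\theta'\in\Theta$. This covers all polyhedral cones and all products of $\mathbb R^k$ with a circular cone.

For arbitrary cones, (M) remains sufficient, but it is no longer necessary. Theorem 13 gives exact criteria for every cone, both for fundamental solutions of finite order and for smooth solvability. They allow (M) to deteriorate at a logarithmic rate near $\partial\Theta$. One borderline case is left undecided, namely solutions of infinite order for cones which are not semi-algebraic (see Remark 15). We have not compared our conditions with each criterion in [2], and the necessity statements may partly overlap with results there.

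In Section 2 we construct fundamental solutions on balls. Since $\tilde P$ is the strength function of the family $P(D_x,\tau)$, condition (M) is a quantitative relative of the constant strength condition used by Trèves [15] and Mantlik [12] for fundamental solutions depending on a parameter. Our construction combines Skoda's division theorem [13] with a plurisubharmonic weight obtained from (M). Section 3 passes to global solutions by Malgrange's method [11], using a Runge theorem for zero solutions supported in $\Gamma$. Section 4 contains the necessary conditions and the main theorems, and Section 5 deals with square systems. Two lemmas on polynomials are proved in an appendix.

Our notation for distributions follows [8, 9]. In particular, $D=-i\partial$. We write $B_R$ for the open ball of radius $R$ about the origin in $\mathbb R^n$.

## 2. Fundamental solutions on balls with support in a convex cone

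The goal of this section is Theorem 5, which provides fundamental solutions on balls together with bounds.

Let $n=k+l$ with $k,l\ge1$, and write $y=(x,t)\in\mathbb R^k\times\mathbb R^l$. Let $P$ be a polynomial of degree $m\geq 1$ with principal part $P_m$. Let $\Gamma=\mathbb R^k\times G$, where $G$ is a closed convex cone which has interior points and contains no line. Cones without interior points are discussed in Remark 15. We set
$$\Theta=\{\theta\in\mathbb R^l:\langle t,\theta\rangle>0\text{ for all }t\in G\setminus\{0\}\},\qquad T=\mathbb R^l-i\Theta .$$

Fix $\eta\in\Theta$ and $\gamma\in\operatorname{int}G$. There is $c>0$ with $\langle t,\eta\rangle\ge c|t|$ on $G$ and $\langle\gamma,\theta\rangle\ge c|\theta|$ on $\Theta$. For $0\le\epsilon\le1$ define
$$A_\epsilon\theta=\theta+\epsilon\langle\gamma,\theta\rangle\eta,\qquad\Theta_\epsilon=A_\epsilon\Theta,\qquad G_\epsilon=\{t:t+\epsilon\langle t,\eta\rangle\gamma\in G\}=(A_\epsilon^T)^{-1}G .$$
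The maps $A_\epsilon^{\pm1}$ are uniformly bounded, and $\eta\in\Theta_\epsilon\subset\Theta$. Every $\theta\in\Theta$ lies in $\Theta_\epsilon$ for all small $\epsilon$. Moreover, for some $c>0$,
$$\operatorname{dist}(\theta,\mathbb R^l\setminus\Theta)\ge c\,\epsilon|\theta|,\qquad\theta\in\Theta_\epsilon.\tag{1}$$

We also use the characteristic function of the cone,
$$\varphi(t)=\int_\Theta e^{-\langle t,\theta\rangle}\,d\theta .$$
It is smooth on $\operatorname{int}G$, where $-\nabla\varphi\in\overline\Theta$. It is infinite elsewhere, because $\Theta$ then contains a half-infinite cylinder on which $\langle t,\cdot\rangle$ is bounded above. By Fatou's lemma it tends to infinity at $\partial G$. Clearly $\varphi(t)\ge ce^{-|t|}$.

**Definition 1.** For $r\ge1$ let
$$\tilde P_r(\xi,\tau)=\Big(\sum_\alpha r^{2|\alpha|}|\partial_\xi^\alpha P(\xi,\tau)|^2\Big)^{1/2}.$$
For $K\ge1$, we say that $M(r,K,\epsilon)$ holds if
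$$\tilde P_r(\xi,\sigma-i(r\eta+\theta))\le K\tilde P_r(\xi,\sigma-i(r\eta+\theta+\theta'))\tag{2}$$
for all $\xi\in\mathbb R^k$, $\sigma\in\mathbb R^l$ and $\theta,\theta'\in\Theta_\epsilon$. We put
$$r_K(\epsilon)=\inf\{r\ge1:M(r,K,\epsilon)\text{ holds}\}\in[1,\infty].$$

We have $\tilde P\le\tilde P_r\le r^m\tilde P$, and $r\eta\in\theta_0+\Theta$ for large $r$. Hence (M) is equivalent to $M(r,K,0)$ for some $r$ and $K$. In that case $r_K$ is bounded.

We first consider a normalized situation. Let $Q$ be a polynomial of degree at most $m$ such that
$$K^{-1}\le\tilde Q(\xi,\sigma-i\theta)\le K\tilde Q(\xi,\sigma-i(\theta+\theta'))\tag{3}$$
for all real $\xi,\sigma$ and all $\theta,\theta'\in\Theta$. Until the end of the proof of Proposition 4, all constants depend only on $K,m,k$ and $G$.

**Lemma 2.** *Assume (3). For each $\xi\in\mathbb R^k$ there is a plurisubharmonic function $w$ on $T$ with*
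$$C^{-1}\le e^{w(\tau)}\tilde Q(\xi,\tau)\le1,\qquad\tau\in T.$$

*Proof.* Fix $\tau_0=\sigma-i\theta\in T$. The set $Y=\{t\in G:\langle t,\theta\rangle=1\}$ is compact and spans $\mathbb R^l$. As in Auerbach's lemma, choose $t_1,\dots,t_l\in Y$ which maximize $|\det(t_1,\dots,t_l)|$, and let $v_1,\dots,v_l$ be the dual basis. By Cramer's rule, $|\langle t,v_j\rangle|\le1$ on $Y$. Hence $\theta/2\pm\sum z_jv_j\in\Theta$ for real $z$ with $\sum|z_j|<1/2$. For these $z$, (3) gives
$$\tilde Q\Big(\xi,\sigma-i\theta/2-i\sum z_jv_j\Big)\le K\tilde Q(\xi,\tau_0).$$
The left hand side is the norm of a vector of polynomials in $z$ of degree at most $m$. For all $z\in\mathbb C^l$, it is therefore bounded by $C\tilde Q(\xi,\tau_0)\prod(1+|z_j|)^m$.

Put $\ell_j(\tau)=1+i\langle t_j,\tau-\sigma\rangle$. Then $\operatorname{Re}\ell_j>1$ on $T$ and $\ell_j(\tau_0)=2$. If $\tau=\sigma-i\theta/2-i\sum z_jv_j$, then $z_j=\ell_j(\tau)-3/2$. Consequently,
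$$\tilde Q(\xi,\tau)\le C'\tilde Q(\xi,\tau_0)\prod_j|\ell_j(\tau)|^m,\qquad\tau\in T.$$
Let $-w_{\tau_0}(\tau)$ be the logarithm of the right hand side. Then $w_{\tau_0}$ is pluriharmonic on $T$ and $w_{\tau_0}\le-\log\tilde Q(\xi,\cdot)$. At $\tau_0$, the two sides differ by $\log(2^{lm}C')$. Since $\log\tilde Q(\xi,\cdot)$ is continuous on $T$, the upper semicontinuous regularization of $\sup_{\tau_0}w_{\tau_0}$ is as required. $\square$

We recall Skoda's theorem [13, Théorème 1]. Let $\Omega\subset\mathbb C^l$ be pseudoconvex, let $\phi$ be plurisubharmonic on $\Omega$, and let $F=(F_1,\dots,F_J)$ and $f$ be holomorphic on $\Omega$. Put $q=\min(l,J-1)$. If
$$I=\int_\Omega|f|^2|F|^{-4q-2}e^{-\phi}<\infty,$$
then $f=\sum F_jh_j$ with holomorphic $h_j$ satisfying $\int_\Omega|h|^2|F|^{-4q}e^{-\phi}\le2I$.

Let $\mathcal H$ be the Hilbert space of square integrable holomorphic functions on $T$, with norm $\|\cdot\|$. Fix real points $\zeta_1,\dots,\zeta_J$ in the unit ball of $\mathbb R^k$ such that no nonzero polynomial of degree at most $m$ vanishes at all of them. For given $\xi$, put $g_j(\tau)=Q(\xi+\zeta_j,\tau)$. Then
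$$C^{-1}\tilde Q(\xi,\tau)\le\max_j|g_j(\tau)|\le C\tilde Q(\xi,\tau).\tag{4}$$

**Lemma 3.** *Assume (3). For $\xi\in\mathbb R^k$, $N\in\mathbb N$ and $f\in\mathcal H$, there are holomorphic functions $h_j$ on $T$ with*
$$f=\sum_jg_j^Nh_j,\qquad\|\tilde Q(\xi,\cdot)^Nh_j\|_{L^2(T)}\le C^N\|f\|.$$

*Proof.* Apply Skoda's theorem with $F_j=g_j^N$ and $\phi=(4q+2)Nw$. By (4) and Lemma 2, the function $|F|^{-4q-2}e^{-\phi}=(|F|e^{Nw})^{-4q-2}$ lies between $C^{-N}$ and $C^N$. Thus $\int|h|^2|F|^2\le 2C^{2N}\|f\|^2$, and (4) gives the claim. $\square$

In the next proof, the exponential cost $C^N$ of this division is absorbed by the factorial in Taylor's formula.

**Proposition 4.** *Assume (3). For every $R\ge1$ there is $E\in H^{-2n}(\mathbb R^n)$, supported in $\Gamma\cap\overline B_{2R}$, such that $Q(D)E=\delta$ in $B_R$ and $\|E\|_{H^{-2n}}\le e^{CR}$.*

*Proof. Step 1: a single frequency.* Fix $\xi$, $N$ and $f$, and take $h_j$ from Lemma 3. Define
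$$p_j(x)=\sum_{\nu<N}\frac{(-i\langle x,\zeta_j\rangle)^\nu}{\nu!},\qquad Z_j(\zeta,\tau)=g_j(\tau)-Q(\xi+\zeta_j+\zeta,\tau).$$
Since $Z_j(0,\tau)=0$, the operator $Z_j(D_x,\tau)$ lowers the degree of polynomials in $x$. Hence $Z_j(D_x,\tau)^Np_j=0$, and
$$v_j=\sum_{\nu<N}g_j^{N-1-\nu}Z_j(D_x,\tau)^\nu p_j\quad\text{satisfies}\quad Q(\xi+\zeta_j+D_x,\tau)v_j=g_j^Np_j.$$
Put
$$U(x,\tau)=\sum_je^{i\langle x,\xi+\zeta_j\rangle}h_j(\tau)v_j(x,\tau),\qquad\rho_j(x)=1-e^{i\langle x,\zeta_j\rangle}p_j(x).$$
Then
$$Q(D_x,\tau)U=e^{i\langle x,\xi\rangle}\Big(f-\sum_j\rho_j(x)\,g_j^Nh_j\Big).\tag{5}$$

The coefficients of $Z_j(\cdot,\tau)$ are bounded by $C\tilde Q(\xi,\tau)$, and $|D^\alpha p_j(x)|\le e^{|x|}$ for every $\alpha$. Thus $|v_j|\le C^N\tilde Q^{N-1}e^{|x|}$. As $\tilde Q\ge K^{-1}$, the map $x\mapsto U(x,\cdot)$ is continuous with values in $\mathcal H$, and
$$\|U(x,\cdot)\|\le C^Ne^{|x|}\|f\|,\qquad\|g_j^Nh_j\|\le C^N\|f\|.\tag{6}$$
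By Taylor's formula,
$$|\rho_j(x)|\le e^{8R}(4R)^N/N!,\qquad x\in\mathbb C^k,\ |x|\le4R.\tag{7}$$

*Step 2: iteration.* Consider series
$$F(x,\tau)=\sum_{\xi\in R^{-1}\mathbb Z^k}e^{i\langle x,\xi\rangle}f_\xi(\tau)\quad\text{with}\quad\|F\|_1:=\sum_\xi\|f_\xi\|<\infty.$$
Let $\chi\in\mathscr D(\mathbb R^k)$ be supported in $\{|x|<3\}$ and equal to $1$ for $|x|\le2$. Expand $\chi(x/R)\rho_j(x)$ in a Fourier series on the cube $(-\pi R,\pi R)^k$. By (7) and Cauchy's estimates, applied in the variable $x/R$, the moduli of the coefficients have sum at most $Ce^{8R}(4R)^N/N!$.

We apply Step 1 to each term of $F$ and add the results. By (5) and (6), we obtain a continuous $\mathcal H$-valued function $U$ and a series $F'$ such that
$$Q(D_x,\tau)U=F-F'\ \text{ for }|x|<2R,\qquad\|F'\|_1\le C^Ne^{8R}\frac{(4R)^N}{N!}\|F\|_1.$$
The equation holds in the sense of distributions for each $\tau\in T$, since point evaluations are continuous on $\mathcal H$.

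Choose $N=\lceil C''R\rceil$ with $C''$ so large that $\|F'\|_1\le\frac12\|F\|_1$. Repeat the construction with $F'$ in place of $F$, and so on, and sum the resulting geometric series. This yields a continuous $\mathcal H$-valued function $U$ on $\{|x|<2R\}$ with
$$Q(D_x,\tau)U=F,\qquad\sup_{|x|<2R}\|U(x,\cdot)\|\le e^{CR}\|F\|_1.\tag{8}$$

*Step 3: inversion of the Laplace transform.* Let $h\in\mathcal H$. By the mean value inequality, $h(\cdot-i\theta)$ is bounded in $L^2(\mathbb R^l)$, locally uniformly in $\theta\in\Theta$. By the Paley–Wiener theorem for tubes [14, Chapter III, §2], we have $h(\tau)=\int e^{-i\langle t,\tau\rangle}u(t)\,dt$ for a function $u$ with $e^{-\langle\cdot,\theta\rangle}u\in L^2$ for all $\theta\in\Theta$. Plancherel's theorem gives
$$\|h\|^2=(2\pi)^l\int|u(t)|^2\varphi(2t)\,dt.$$
Therefore $\operatorname{supp}u\subset G$ and $\|u\|_{L^2(|t|<2R)}\le Ce^{2R}\|h\|$.

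Now fix a basis $t_1,\dots,t_l$ of $\mathbb R^l$ contained in $G$, and take
$$F(x,\tau)=(2\pi R)^{-k}\sum_{\xi\in R^{-1}\mathbb Z^k}\frac{e^{i\langle x,\xi\rangle}}{(1+|\xi|^2)^k}\ \prod_{j=1}^l(1+i\langle t_j,\tau\rangle)^{-2}.$$
The product belongs to $\mathcal H$, and $\|F\|_1\le C$. Let $u(x,t)$ and $f(x,t)$ be the inverse Laplace transforms of $U$ from (8) and of $F$. Testing (8) with functions of $x$ and inverting the transform, we get $Q(D)u=f$ for $|x|<2R$. Also $\operatorname{supp}u\subset\Gamma$ and $\|u\|_{L^2(B_{2R})}\le e^{CR}$.

The operator $L=(1-\Delta_x)^k\prod_j(1+\langle t_j,\partial_t\rangle)^2$ has order $2n$, and $Lf=\delta$ for $|x|<2R$. Let $\chi_1\in\mathscr D(B_2)$ equal $1$ on $B_1$. Then $E=\chi_1(\cdot/R)Lu$ has the asserted properties. $\square$

We now return to $P$.

**Theorem 5.** *For every $K\ge1$ there is $C_0=C_0(P,K,G,\eta,\gamma)$ such that the following assertions hold for all $R\ge1$.*

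(i) *If $M(r,K,\epsilon)$ holds, there is $E\in H^{-2n}(\mathbb R^n)$, supported in $(\mathbb R^k\times G_\epsilon)\cap\overline B_{C_0R}$, with $P(D)E=\delta$ in $B_R$ and $\|E\|_{H^{-2n}}\le e^{C_0Rr}$.*

(ii) *Let $a>0$, and assume that $r_K(\epsilon)<a\log(1/\epsilon)$ for all small $\epsilon>0$. For every integer $q>2C_0aR$, there is $E\in H^{-2n-q}(\mathbb R^n)$ with compact support in $\Gamma$ and $P(D)E=\delta$ in $B_R$.*

*Proof.* (i) Put $Q(\xi,\tau)=P(r\xi,rA_\epsilon(\tau-2i\eta))$. Since $A_\epsilon\eta$ is a multiple of $\eta$ by a factor at least $1$, the second inequality in (3) holds even for $\theta\in-\eta+\Theta$.

In particular, for $\tau\in T$ we have $\tilde Q(\xi,\tau+i\theta')\le K\tilde Q(\xi,\tau)$ for all $\theta'$ in the fixed nonempty open set $\Theta\cap(\eta-\Theta)$. Hence all derivatives of $Q$ at $(\xi,\tau)$ are bounded by $C\tilde Q(\xi,\tau)$. The derivatives of order $m$ are those of $r^mP_m(\xi,A_\epsilon\tau)$, and the largest of them is bounded below independently of $r$ and $\epsilon$. Thus (3) holds with a constant independent of $r$ and $\epsilon$.

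Let $S=r\operatorname{diag}(I,A_\epsilon)$, and let $E'$ be given by Proposition 4 for the radius $\|S\|R$. Set
$$E(y)=|\det S|\,e^{2r\langle t,A_\epsilon\eta\rangle}E'(S^Ty).$$
Then $P(D)E=\delta$ in $B_R$, and the support of $E$ is as stated. The change of variables increases the norm by at most a constant times a power of $r$. Multiplication by the exponential increases it by a factor at most $e^{CRr}$.

(ii) Let $\mu_h=\delta-(\delta-\delta_{(0,h\gamma)})^{*q}$. This measure is supported at the points $(0,\nu h\gamma)$, $1\le\nu\le q$, and
$$\|(\delta-\mu_h)*u\|_{H^{s-q}}\le(h|\gamma|)^q\|u\|_{H^s}.\tag{9}$$
Put $h_j=2^{-j}h_0$ and $\epsilon_j=h_{j+1}/(2C_0R|\eta|)$. Choose $h_0$ so small that $qh_0|\gamma|\le1$ and that the hypothesis applies to every $\epsilon_j$.

By (i), there are $E_j$ supported in $(\mathbb R^k\times G_{\epsilon_j})\cap\overline B_{2C_0R}$, with $P(D)E_j=\delta$ in $B_{2R}$ and $\|E_j\|_{H^{-2n}}\le\epsilon_j^{-2C_0aR}$. If $(x,t)\in\operatorname{supp}E_j$ and $h\ge h_{j+1}$, then $h\ge\epsilon_j\langle t,\eta\rangle$, so $t+h\gamma\in G$. Therefore every term of
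$$E=\mu_{h_0}*E_0+\sum_{j\ge0}(\mu_{h_{j+1}}-\mu_{h_j})*E_j$$
is supported in one fixed compact subset of $\Gamma$. By (9) and the choice of $q$, the series converges in $H^{-2n-q}$. In $B_R$, the series for $P(D)E$ telescopes to $\lim_j\mu_{h_j}=\delta$. $\square$

## 3. Runge approximation for zero solutions with support in a convex cone

In order to pass from balls to $\mathbb R^n$, we have to correct the solutions from Theorem 5 by zero solutions without leaving $\Gamma$. Let $\mathscr E_\Gamma$ be the Fréchet space of smooth functions on $\mathbb R^n$ supported in $\Gamma$. Throughout this section we assume that, for some $K$,
$$r_K(\epsilon)=O(\log(1/\epsilon))\quad\text{as }\epsilon\to0.\tag{L}$$

We use two classical results. The first is Holmgren's theorem in the form of [8, Theorem 8.6.5]. It says that if $P(-D)v=0$ near $y$, and a real $C^2$ function attains its maximum over $\operatorname{supp}v$ at $y$, then $P_m$ vanishes at its gradient there. The second is Gårding's theorem [5]. It says that if a homogeneous polynomial is hyperbolic with respect to a vector, then the component of this vector in the complement of the real zero set is an open convex cone.

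**Lemma 6.** *There is $b\ge1$ with the following property. If $a>0$ and $v\in\mathscr D'(\operatorname{int}\Gamma)$ has bounded support and satisfies $P(-D)v=0$ outside $\overline B_a$, then $\operatorname{supp}v\subset\overline B_{ba}$.*

*Proof.* Let $\theta,\theta'\in\Theta$. By (L), there are $\epsilon$ and $r$ such that $\theta,\theta'\in\Theta_\epsilon$ and $M(r,K,\epsilon)$ holds. In (2), multiply $\xi,\sigma,\theta,\theta'$ by $\nu$, divide by $\nu^m$, and let $\nu\to\infty$. This gives
$$|P_m(\xi,\sigma-i\theta)|\le K|P_m(\xi,\sigma-i(\theta+\theta'))|.$$
Hence, for real $\xi$, a zero $\sigma-i\theta\in T$ of $P_m(\xi,\cdot)$ forces this polynomial to vanish on $\sigma-i(\Theta\cap(\theta-\Theta))$, and thus identically.

Choose a basis of $\mathbb R^k$ consisting of vectors $\xi$ for which $p=P_m(\xi,\cdot)$ is not the zero polynomial. Fix one such $\xi$. Applying the above to $\pm\xi$, we see that $p$ has no zero in $T\cup(-T)$.

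Let $d=\deg p$, and let $p^*(s,\tau)=s^dp(\tau/s)$ be the homogenization of $p$. Then $p^*(s,\tau)\ne0$ for real $s$ and $\tau\in\pm T$. For $s=0$ this follows from Hurwitz's theorem. So $p^*$ is hyperbolic with respect to $(0,\eta)$ and has no zero on $\{0\}\times\Theta$. Its hyperbolicity cone contains $\{0\}\times\Theta$ and also $(\pm s,\eta)$ for some $s>0$. By Gårding's theorem, it contains $(\pm s,\eta+\theta)$ for all $\theta\in\overline\Theta$. Since $P_m(s\xi,\tau)=s^{m-d}p^*(s,\tau)$, we conclude that
$$P_m(\pm s\xi,\eta+\theta)\ne0,\qquad\theta\in\overline\Theta.\tag{10}$$

We may assume that $v\neq0$. Let $\Lambda(x,t)=\pm s\langle x,\xi\rangle+\langle t,\eta\rangle$ and $\nu>0$. The function $\Lambda-\nu\varphi$ tends to $-\infty$ at $\partial\Gamma$, so it attains its maximum over $\operatorname{supp}v$. Its gradient is non-characteristic by (10). By Holmgren's theorem, the maximum is attained in $\overline B_a$. As $\varphi>0$, we have $\Lambda-\nu\varphi\le\max_{\overline B_a}\Lambda$ on $\operatorname{supp}v$. Letting $\nu\to0$ and using both signs, we obtain
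$$s|\langle x,\xi\rangle|+\langle t,\eta\rangle\le Ca\quad\text{on }\operatorname{supp}v.$$
The vectors $\xi$ form a basis and $\langle t,\eta\rangle\ge c|t|$ on $G$, so the lemma follows. $\square$

**Theorem 7.** *Let $a\ge1$ and $R>ba+2$. Every $u\in\mathscr E_\Gamma$ with $P(D)u=0$ in $B_{ba+2}$ can be approximated uniformly on $\overline B_a$, together with any finite number of derivatives, by functions $u'\in\mathscr E_\Gamma$ with $P(D)u'=0$ in $B_R$.*

*Proof.* Let $\mu$ be a distribution supported in $\overline B_a$ which annihilates all such $u'$. By the Hahn–Banach theorem, it suffices to show that $\mu(u)=0$.

By Theorem 5(ii), there is $E$ with compact support in $\Gamma$ and $P(D)E=\delta$ in $B_{2R+1}$. Define a distribution on $\operatorname{int}\Gamma\cap B_{R+1}$ by
$$v(f)=\mu(E*f).$$
For these test functions $f$, we have $E*f\in\mathscr E_\Gamma$ and $P(D)(E*f)=f$ in $B_R$. Hence $P(-D)v=\mu$. Moreover, $v(f)=0$ if $f$ vanishes on $B_R$. We may therefore extend $v$ by zero to $\operatorname{int}\Gamma$, where it still satisfies $P(-D)v=\mu$. Lemma 6 gives $\operatorname{supp}v\subset\overline B_{ba}$.

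Let $\chi\in\mathscr D(B_{ba+2})$ equal $1$ on $B_{ba+1}$, and put $u_h(x,t)=(\chi u)(x,t-h\gamma)$. For small $h>0$, we have $u_h\in\mathscr D(\operatorname{int}\Gamma)$ and $P(D)u_h=0$ near $\overline B_{ba}$. Thus $\mu(u_h)=v(P(D)u_h)=0$. Letting $h\to0$ completes the proof. $\square$

**Corollary 8.**

(i) *If (L) holds, then $P(D)$ is surjective on $\mathscr E_\Gamma$.*

(ii) *If $r_K(\epsilon)=o(\log(1/\epsilon))$ for some $K$, then $P(D)$ has a fundamental solution in $H^{-2n-1}_{\rm loc}(\mathbb R^n)$ supported in $\Gamma$.*

(iii) *If (M) holds, then $P(D)$ has a fundamental solution in $H^{-2n}_{\rm loc}(\mathbb R^n)$ supported in $\Gamma$.*

*Proof.* Let $a_1=1$ and $a_{j+1}=ba_j+3$.

(i) Let $f\in\mathscr E_\Gamma$. Cutting off $f$ and convolving with a distribution from Theorem 5(ii), we find $u_j\in\mathscr E_\Gamma$ with $P(D)u_j=f$ in $B_{a_{j+1}}$. By Theorem 7, we can successively correct $u_{j+1}$ by a zero solution on $B_{a_{j+2}}$ from $\mathscr E_\Gamma$ so that
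$$\|u_{j+1}-u_j\|_{C^j(\overline B_{a_j})}<2^{-j}.$$
The limit of $(u_j)$ is the required solution.

(ii), (iii) Put $s=2n+1$ in case (ii) and $s=2n$ in case (iii). For every radius, Theorem 5 provides a fundamental solution on that ball which lies in $H^{-s}$ and has compact support in $\Gamma$. In case (ii) we take $a$ small and $q=1$. In case (iii) we take $\epsilon=0$.

Let $E_j$ be such a solution on $B_{a_{j+1}}$, and let $E'$ be one on $B_{a_{j+2}}$. Mollifying $E_j-E'$ with a kernel supported in $\Gamma\cap B_1$, we find $u\in\mathscr E_\Gamma$ with
$$\|E_j-E'-u\|_{H^{-s}}<2^{-j},\qquad P(D)u=0\text{ in }B_{ba_j+2}.$$
By Theorem 7, there is $u'\in\mathscr E_\Gamma$ with $P(D)u'=0$ in $B_{a_{j+2}}$ and $|u-u'|<2^{-j}$ on $B_{a_j}$. After a cutoff, we may assume that $u'$ has compact support. Put $E_{j+1}=E'+u'$. Then $(E_j)$ converges in $H^{-s}_{\rm loc}$ to a fundamental solution supported in $\Gamma$. $\square$

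## 4. A characterization of the operators with a fundamental solution supported in a convex cone

In this section, we show that the conditions found above are also necessary. A violation of (2) will produce a zero solution of $P(-D)$ which is at least $1$ at the origin and exponentially small on the part of $\Gamma$ in a spherical shell. We need two lemmas, whose proofs are given in the appendix.

For a polynomial $p(\zeta,z)$ on $\mathbb C^k\times\mathbb C$, put $\tilde p(z)=(\sum_\alpha|\partial_\zeta^\alpha p(0,z)|^2)^{1/2}$.

**Lemma 9.** *There is $K_0=K_0(k,m)\ge1$ with the following property. If $\deg p\le m$ and $\tilde p(0)>K_0\tilde p(1)$, then there are $\zeta_0\in\mathbb R^k$ with $|\zeta_0|\le1$ and $\rho\in(0,1)$ such that $p(\zeta_0,\cdot)$ has a zero in $\{|z-1|<\rho\}$ and*
$$|p(\zeta,z)|\ge\tilde p(0)/K_0\quad\text{for }\zeta\in\mathbb C^k,\ |\zeta-\zeta_0|\le1/K_0,\ |z-1|=\rho.$$

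We call a real tuple $\omega=(r,\xi,\sigma,\theta,\theta')$ with $r\ge1$ and $\theta,\theta'\ne0$ a *defect* if (2) fails for it with $K=K_0$. For a defect we set
$$\lambda(\omega)=1+r+|\xi|+|\sigma|+|\theta|+|\theta'|+\tilde P_r(\xi,\sigma-i(r\eta+\theta))^{-1},$$
$$\pi(\omega)=\big(1/r,\ \theta/|\theta|,\ \theta'/|\theta'|\big).$$

**Lemma 10.** *For every semi-algebraic set $\mathcal V$ of defects, there is $b_1>0$ with the following property. For all $\omega\in\mathcal V$ and $0<\kappa\le1/2$, there is $\omega^*\in\mathcal V$ with $|\pi(\omega^*)-\pi(\omega)|<\kappa$ and $\lambda(\omega^*)\le\kappa^{-b_1}$.*

**Proposition 11.** *Let $R>0$. Let $E\in\mathscr D'(B_R)$ have order at most $s$ and support in $\Gamma$, and let $P(D)E=\delta$ in $B_R$. Then every defect with $\theta,\theta'\in\Theta$ satisfies*
$$c_0Rr\le(s+2m+1)\log\lambda(\omega)+C_E.$$
*Here $c_0>0$ depends only on $k,m,G,\eta$, and $C_E$ is independent of $\omega$.*

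*Proof.* Write $\lambda=\lambda(\omega)$, and put
$$\tau(z)=\sigma-i(r\eta+\theta+z\theta'),\qquad p(\zeta,z)=P(\xi+r\zeta,\tau(z)).$$
Then $\tilde p(z)=\tilde P_r(\xi,\tau(z))$, so Lemma 9 provides $\zeta_0$ and $\rho$. For $|\zeta-\zeta_0|\le1/K_0$ and $|z-1|=\rho$, we have
$$|\partial_zp/p|\le C\lambda^{m+1}.\tag{11}$$

For $N\in\mathbb N$ we use a cutoff of Ehrenpreis type. Convolving $N$ copies of a bump function of width proportional to $1/N$, we obtain $\psi\ge0$ with $\int\psi=1$, supported in $\{|\zeta-\zeta_0|<1/(2K_0)\}$. Its derivatives of order $j\le N$ in any unit direction have $L^1$ norm at most $(CN)^j$. Define
$$\Phi(x,t)=\frac1{2\pi i}\int_{\mathbb R^k}\oint_{|z-1|=\rho}e^{-i\langle x,\xi+r\zeta\rangle-i\langle t,\tau(z)\rangle}\,\frac{\partial_zp(\zeta,z)}{p(\zeta,z)}\,\psi(\zeta)\,dz\,d\zeta .$$
Applying $P(-D)$ cancels the denominator, so $P(-D)\Phi=0$ by Cauchy's theorem. By the argument principle, $\Phi(0)$ is the number of zeros of $p(\zeta,\cdot)$ in the disc, which is independent of $\zeta\in\operatorname{supp}\psi$. Thus $\Phi(0)\ge1$.

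Let $t\in G$. On the contour we have $\operatorname{Re}z>0$, and hence $|e^{-i\langle t,\tau(z)\rangle}|\le e^{-r\langle t,\eta\rangle}$. For $x\ne0$, we may also integrate by parts $N$ times in $\zeta$, in the direction of $x$. We estimate the derivatives of the holomorphic factors by (11) and Cauchy's inequalities. For $|\alpha|\le s+m$ and $(x,t)\in\Gamma$, this gives
$$|\partial^\alpha\Phi(x,t)|\le C\lambda^{s+2m+1}e^{-r\langle t,\eta\rangle}\min\Big\{1,\Big(\frac{C'N}{r|x|}\Big)^N\Big\},$$
where $C'$ depends only on $k$ and $m$.

Choose $N=\lfloor Rr/(4eC')\rfloor$. If this number is zero, the assertion is trivial. If $|(x,t)|\ge R/2$, then $|x|\ge R/4$ or $|t|\ge R/4$. In both cases,
$$|\partial^\alpha\Phi(x,t)|\le C\lambda^{s+2m+1}e^{-c_0Rr},\qquad(x,t)\in\Gamma\setminus B_{R/2},\ |\alpha|\le s+m.\tag{12}$$

A distribution of order $s$ supported in a compact convex set is bounded by the supremum over that set of the derivatives of order at most $s$ of the test function [8, Theorem 2.3.10]. We apply this to a cutoff of $E$. Let $\chi\in\mathscr D(B_R)$ equal $1$ near $\overline B_{R/2}$. Then $P(-D)(\chi\Phi)$ vanishes on $B_{R/2}$, and (12) yields
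$$1\le\Phi(0)=\langle E,P(-D)(\chi\Phi)\rangle\le C\lambda^{s+2m+1}e^{-c_0Rr},$$
with $C$ independent of $\omega$. Taking logarithms finishes the proof. $\square$

**Corollary 12.** *Under the hypotheses of Proposition 11,*
$$r_{K_0}(\epsilon)\le C_1\frac{s+1}{R}\log(1/\epsilon)+C_E',\qquad0<\epsilon\le1,$$
*where $C_1$ is independent of $E$, $R$ and $s$. If $G$ is semi-algebraic, then (M) holds.*

*Proof.* Let $\omega$ be a defect with $\theta,\theta'\in\Theta_\epsilon$. Apply Lemma 10 to the set of all defects, with $\kappa=c\epsilon/r$, where $c\le1/2$ is as in (1). The resulting defect $\omega^*$ has both of its directions in $\Theta$, and $r^*\ge r/2$. By Proposition 11,
$$c_0Rr/2\le(s+2m+1)\,b_1\log\big(r/(c\epsilon)\big)+C_E.$$
The term containing $\log r$ can be absorbed in the left hand side. So $r$ satisfies a bound of the asserted form, and $M(r,K_0,\epsilon)$ holds for all larger $r$.

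If $G$ is semi-algebraic, then so is $\Theta$. We apply Lemma 10 to the set of defects with $\theta,\theta'\in\Theta$, with $\kappa=1/(2r)$. As before, we get $r\le C\log(2r)+C$. Hence $r$ is bounded on this set, and $M(r,K_0,0)$ holds for large $r$. $\square$

We can now prove the main results. The first makes no regularity assumption on the cone.

**Theorem 13.** *The following assertions are equivalent.*

(i) *For some $R>0$, there is $E\in\mathscr D'(B_R)$ supported in $\Gamma$ with $P(D)E=\delta$.*

(ii) *$P(D)$ is surjective on $\mathscr E_\Gamma$.*

(iii) *For some $K$, we have $r_K(\epsilon)=O(\log(1/\epsilon))$ as $\epsilon\to0$.*

*Moreover, $P(D)$ has a fundamental solution of finite order on $\mathbb R^n$ supported in $\Gamma$ if and only if $r_K(\epsilon)=o(\log(1/\epsilon))$ for some $K$.*

*Proof.* After decreasing $R$, the distribution in (i) has finite order. Hence (i) implies (iii) by Corollary 12, and (iii) implies (ii) by Corollary 8.

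Assume (ii). By the open mapping theorem, there are $s$, $R$ and $C$ such that each $f\in\mathscr E_\Gamma$ has a preimage $u$ with $\sup_{B_1}|u|\le1+C\|f\|_{C^s(\overline B_R)}$. Choose linear coordinates $y_1,\dots,y_n$ in which $\Gamma$ contains the positive orthant, and put
$$f=\prod_j\frac{(y_j)_+^{s+1}}{(s+1)!}\in C^s(\mathbb R^n).$$
Mollify $f$ with kernels supported in $\Gamma$. The corresponding preimages are bounded in $L^\infty(B_1)$. A weak-$*$ limit $u$ of them is supported in $\Gamma$ and solves $P(D)u=f$ in $B_1$. Then $E=\prod_j\partial_j^{s+2}u$ satisfies (i).

In the last assertion, sufficiency is Corollary 8(ii). Conversely, if there is a fundamental solution of order $s$ supported in $\Gamma$, then Corollary 12 gives
$$\limsup_{\epsilon\to0}\frac{r_{K_0}(\epsilon)}{\log(1/\epsilon)}\le C_1\frac{s+1}{R}$$
for every $R>0$. $\square$

**Theorem 14.** *If $\Gamma$ is semi-algebraic, the following assertions are equivalent.*

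(i) *$P(D)$ has a fundamental solution in $\mathscr D'(\mathbb R^n)$ supported in $\Gamma$.*

(ii) *$P(D)$ has a fundamental solution in $H^{-2n}_{\rm loc}(\mathbb R^n)$ supported in $\Gamma$.*

(iii) *$P(D)$ is surjective on $\mathscr E_\Gamma$.*

(iv) *$P$ satisfies (M).*

*Proof.* By Corollary 8, (iv) implies (ii) and (iii). Clearly (ii) implies (i). Each of (i) and (iii) gives a fundamental solution near the origin supported in $\Gamma$, in the second case by Theorem 13. Corollary 12 then yields (iv). $\square$

**Remark 15.** (i) The assumption that $\Gamma$ has interior points is no restriction in the study of fundamental solutions. Suppose that $\Gamma$ spans a proper subspace $W\neq\{0\}$, and that there is a fundamental solution near the origin supported in $\Gamma$.

Proposition 11 and the second part of Corollary 12 do not use interior points. They therefore apply to the cone $W$, for which $G=\{0\}$ and $\Theta=\mathbb R^l$. Taking $\theta'=-\theta$ in (2), we see that $P$ is bounded as a function of $\theta$, and hence independent of $\tau$. Thus $P(D)$ acts along $W$. Fundamental solutions on $\mathbb R^n$ and on $W$ then give rise to each other by push-forward and by tensoring with $\delta$. The excluded cases $k=0$ and $l=0$ are covered by the theorems of Gårding and of Malgrange and Ehrenpreis.

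(ii) Suppose that $P(\xi,\tau)\ne0$ for all real $\xi$ and all $\tau\in T-i\theta_0$. For $\theta\in\theta_0+\Theta$ and $\theta'\in\Theta$, the zeros of $z\mapsto P(\xi,\sigma-i(\theta+z\theta'))$ then lie in $\{\operatorname{Re}z\le0\}$. So its modulus increases for $z\ge0$, and (M) follows from (4). Condition (M) is strictly weaker. For instance, it holds for $P=\tau-i\xi_2^2(\xi_1^2-1)$ and $G=[0,\infty)$, since $\tilde P\ge2\xi_2^2$, although $P$ has zeros with real $\xi$ and arbitrarily negative $\operatorname{Im}\tau$.

(iii) Let $\Gamma$ be a cone which is not semi-algebraic. If (L) holds, but $r_K(\epsilon)=o(\log(1/\epsilon))$ fails for every $K$, then our results do not decide whether there is a global fundamental solution of infinite order supported in $\Gamma$. In all other cases, Theorem 13 decides whether a distribution fundamental solution supported in $\Gamma$ exists.

The following example shows that the logarithmic thresholds do occur.

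**Example 16.** Let $k=1$, $l=3$ and $P(\xi,\tau)=\xi\tau_1-\tau_2$. For $\beta>0$, the function $f(s)=|s|(\log(1/|s|))^{-\beta}$, with $f(0)=0$, is convex on $(-1,1)$. Let $G$ be the closed dual cone of
$$\Theta=\{\theta:|\theta_2|<\theta_3/2,\ \theta_1>\theta_3f(\theta_2/\theta_3)\},$$
and take $\eta=\gamma=(1,0,1)$. Then, as $\epsilon\to0$,
$$\kappa(\epsilon):=\sup_{\theta\in\Theta_\epsilon}\frac{|\theta_2|}{\theta_1}=\sup_{0<s<1/2}\frac{s}{(1+\epsilon)f(s)+\epsilon}\asymp(\log(1/\epsilon))^\beta.$$
For the upper bound, distinguish $s\le\epsilon$ and $s>\epsilon$. For the lower bound, take $s=\sqrt\epsilon$.

For $\vartheta\in\Theta_\epsilon$ and $a=\vartheta_2/\vartheta_1$, we have
$$\tilde P_r(\xi,\sigma-i\vartheta)^2=(\xi\sigma_1-\sigma_2)^2+r^2\sigma_1^2+\big((\xi-a)^2+r^2\big)\vartheta_1^2.$$
If $|a|,|a'|\le r$, then $(\xi-a)^2+r^2\le9((\xi-a')^2+r^2)$. Hence $M(r,3,\epsilon)$ holds for $r\ge\max\{1,\kappa(\epsilon)\}$.

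Conversely, assume $M(r,K,\epsilon)$. Apply (2) with $\vartheta=r\eta+\theta$, $\theta'=\vartheta_1\eta$, $\sigma=0$ and $\xi=a/2$. This gives $|a|\le4Kr$. Letting $\theta$ tend to infinity along rays, we obtain $\kappa(\epsilon)\le4Kr$.

Thus $r_K(\epsilon)\asymp(\log(1/\epsilon))^\beta$ for every $K\ge3$, and (M) fails for all $\beta>0$. By Theorem 13, $P(D)$ is surjective on $\mathscr E_\Gamma$ precisely when $\beta\le1$. It has a fundamental solution of finite order supported in $\Gamma$ precisely when $\beta<1$.

## 5. Fundamental matrices for square systems

We finally consider a square matrix $\mathbf P$ of polynomials whose determinant $P=\det\mathbf P$ is not constant. A matrix $\mathbf E$ of distributions is a *right fundamental matrix* if $\mathbf P(D)\mathbf E=\delta I$.

The passage from a fundamental solution of $P(D)$ to a fundamental matrix by means of the adjugate $\mathbf P^{ad}$ is classical [6, Section 3.8]. For cones without lines, the converse follows by taking determinants in the convolution algebra of the cone. That algebra is not available when $\Gamma$ contains a line, but the proof of Proposition 11 still applies.

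**Theorem 17.** *The system $\mathbf P(D)$ has a right fundamental matrix near the origin supported in $\Gamma$ if and only if $\det\mathbf P$ satisfies (L). It has one of finite order on $\mathbb R^n$ supported in $\Gamma$ if and only if $\det\mathbf P$ satisfies $r_K(\epsilon)=o(\log(1/\epsilon))$ for some $K$.*

*If $\Gamma$ is semi-algebraic, then $\mathbf P(D)$ has a right fundamental matrix on $\mathbb R^n$ supported in $\Gamma$ if and only if $\det\mathbf P$ satisfies (M).*

*Proof.* For sufficiency, let $E$ be a fundamental solution of $P(D)$ given by Theorem 13 or 14, and take $\mathbf E=\mathbf P^{ad}(D)(EI)$.

For necessity, we repeat the proof of Proposition 11 with $\mathbf p(\zeta,z)=\mathbf P(\xi+r\zeta,\tau(z))$ and $p=\det\mathbf p$. In the definition of $\Phi$, replace $\partial_zp/p$ by the matrix $(\partial_z\mathbf p)\mathbf p^{-1}$. Its trace is $\partial_zp/p$, so $\operatorname{tr}\Phi(0)\ge1$. Since $\mathbf p^{-1}=\mathbf p^{ad}/p$ and $|p|\ge1/(K_0\lambda)$ on the relevant set, its entries are bounded by $C\lambda^{m'}$, where $m'$ depends only on $\mathbf P$.

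Write $\mathbf P(D)=\sum c_\alpha D^\alpha$. Cauchy's theorem gives $\sum((-D)^\alpha\Phi)c_\alpha=0$, while
$$\Phi(0)=\int\sum_\alpha\big((-D)^\alpha(\chi\Phi)\big)c_\alpha\,\mathbf E,$$
the integral denoting the distributional pairing. Hence Proposition 11 holds with $2m+1$ replaced by a constant depending only on $\mathbf P$. Corollary 12 and the necessity parts of Theorems 13 and 14 follow as before. $\square$

## Appendix. Two results on polynomials

*Proof of Lemma 9.* Suppose that the assertion fails for each choice $K_0=\nu\in\mathbb N$, and let $p_\nu$ be a counterexample. Normalize $p_\nu$ in a fixed norm on the polynomials of degree at most $m$. A subsequence converges to a polynomial $p\ne0$. As $\tilde p_\nu(0)$ is bounded and $\tilde p_\nu(1)<\tilde p_\nu(0)/\nu$, we have $p(\cdot,1)=0$.

Choose a real $\zeta_0$ with $|\zeta_0|\le1$ and $p(\zeta_0,\cdot)\not\equiv0$. Then choose $\rho\in(0,1)$ such that $p(\zeta_0,\cdot)$ has no zero on $|z-1|=\rho$. For large $\nu$, the polynomials $p_\nu$ are bounded away from zero on a fixed neighborhood of $\{\zeta_0\}\times\{|z-1|=\rho\}$. By Hurwitz's theorem, $p_\nu(\zeta_0,\cdot)$ has a zero inside the circle. So $p_\nu$ is not a counterexample for large $\nu$, a contradiction. $\square$

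*Proof of Lemma 10.* We may assume that $\mathcal V\ne\emptyset$. For large $\Lambda$, put
$$d(\Lambda)=\sup_{\omega\in\mathcal V}\ \inf\{|\pi(\omega)-\pi(\omega^*)|:\omega^*\in\mathcal V,\ \lambda(\omega^*)\le\Lambda\}.$$
The set $\pi(\mathcal V)$ is bounded, so it contains a finite $\kappa$-net for every $\kappa>0$. Hence $d(\Lambda)\to0$ as $\Lambda\to\infty$.

By the Tarski–Seidenberg theorem, $d$ is semi-algebraic. A semi-algebraic function of one variable is eventually zero or asymptotic to a multiple of a rational power [9, Appendix A.2]. Thus $d(\Lambda)\le C\Lambda^{-a}$ for $\Lambda\ge\Lambda_0$, with some $a>0$. Choose $b_1$ with $ab_1>1$, $2^{b_1}\ge\Lambda_0$ and $2^{ab_1-1}>C$. Then $d(\kappa^{-b_1})<\kappa$ for all $0<\kappa\le1/2$. $\square$
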